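\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{hypo}[theorem]{Assumption}
\numberwithin{equation}{section}

\def\Q{\mathbb{Q}}\def\R{\mathbb{R}}\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}\def\PP{\mathbb{P}}
\def\F{\mathcal{F}}\def\T{\mathcal{T}}
\def\le{\leqslant}\def\ge{\geqslant}
\def\e{\varepsilon}\def\G{\Gamma}\def\la{\lambda}\def\ss{\sigma}
\def\re{\operatorname{Re}}\def\im{\operatorname{Im}}\def\li{\operatorname{li}}
\def\be{\begin{equation}}\def\ee{\end{equation}}

\title[Fundamental critical points]{On the fundamental critical points\\
of modular parametrizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

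\begin{document}

\begin{abstract}
Mazur and Swinnerton-Dyer showed that the analytic rank of an elliptic curve
over $\Q$ is at most the number of critical points of its modular
parametrization on the imaginary axis. We prove that for almost all elliptic
curves there are at least $(\log N)^{1-\e}$ such points, where $N$ is the
conductor. The same holds for almost all quadratic twists of a newform, and
for almost all newforms of prime level. The proof detects sign changes through
large values of Euler products away from the real axis. We also show that the
exponent is optimal for the zeros near the cusp.
\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{sec1}

Let $f$ be a normalized newform of even weight $k$ for $\G_0(N)$. It is real
on the imaginary axis, and we denote by $\nu(f)$ the number of sign changes of
$f(iy)$ for $y>0$. If $f$ is attached to an elliptic curve $E$, then $\nu(f)$
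counts the critical points of odd order of $X_0(N)\to E$ on the geodesic from
$0$ to $i\infty$. Mazur and Swinnerton-Dyer \cite[\S2.4]{MSD} called the
critical points on this geodesic \emph{fundamental}, and they proved that
\be\label{msd} r(f)\le \nu(f)\;, \ee
where $r(f)$ is the order of vanishing of the $L$-function at the center.
Indeed, $y^{k/2}f(iy)$ is orthogonal, for the measure $dy/y$, to all
polynomials in $\log y$ of degree less than $r(f)$.

This leaves the question of how large $\nu(f)$ is, and whether it usually stays
close to the rank. In this paper we show that it does not: in the standard
families, almost all forms satisfy
\be\label{main} \nu(f)\ge(\log N)^{1-\e}\;. \ee
By contrast, the average of $r(f)$ over newforms of weight two and prime level
is bounded \cite{KM}, and so is the average Mordell--Weil rank of elliptic
curves \cite{BS}.

The critical points of modular parametrizations were studied numerically by
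Delaunay \cite{De} and Chen \cite{Ch}, but we know of no earlier lower bound
for $\nu(f)$ that grows with the level. In level one and large weight, real
zeros were studied by Ghosh and Sarnak \cite{GS}, and by Lester, Matom\"aki
and Radziwi\l\l\ \cite{LMR}. The work closest to ours concerns quadratic
characters. Baker and Montgomery \cite{BM} proved that the number of real zeros
of the Fekete polynomial of discriminant $d$ tends to infinity for almost all
$d$, and Klurman, Lamzouri and Munsch \cite{KLM} obtained
$(\log\log|d|)^{1-o(1)}$ zeros. These authors count the sign changes of a
Laplace transform on the real axis. There a random Euler product behaves like a
random walk with about $\log\log|d|$ steps, which limits the method to bounds
of this size.

We evaluate the Laplace transform at a complex point instead, chosen in terms
of $f$ so that the Euler product is nearly as large as possible. This bounds
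from below an $L^1$-norm of $f$ on the imaginary axis. The local averages of
$f$ are much smaller, and comparing the two, in the manner of Hardy and
Littlewood, produces the sign changes. That large values of an Euler product
control $L^1$-norms is an idea from the theory of random multiplicative
functions, used by Harper, Nikeghbali and Radziwi\l\l\ \cite{HNR} following
Hal\'asz. We find the large values in Section~\ref{sec3} with the multiscale
second moment method of Kistler \cite{Ki}, which was applied to the zeta
function in \cite{ABH,ABBRS}. Section~\ref{sec2} contains the mean value
estimates that we need.

Heuristically, $y^{k/2}f(iy)$ oscillates like a stationary process in $\log y$
for $1/N<y<1$, so we expect $\nu(f)$ to have order $\log N$. We do not prove an
upper bound of this strength on the whole axis, but only near the cusp
(Theorem~\ref{T2}). Nor do we address the question, also raised in \cite{MSD},
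of the rank of the subgroup of $E(\Q)$ obtained from the critical points.

\subsection{Statement of results}
The weight $k$ is fixed throughout. A \emph{family} is a sequence of finite
multisets $\F_H$ of newforms of weight $k$, indexed by $H\to\infty$. We write
$\E_H$ and $\PP_H$ for the mean and the proportion over $\F_H$. A property holds
for \emph{almost all} $f$ if its proportion tends to $1$.

\begin{thm}\label{T1}
Let $\F_H$ be one of the following families:

\emph{(a)} the newforms of the elliptic curves $y^2=x^3+Ax+B$, where
$A,B\in\Z$, $\max(4|A|^3,27B^2)\le H$, and no prime $p$ satisfies both
$p^4|A$ and $p^6|B$;

\emph{(b)} the twists of a fixed newform $f_0$ of level $N_0$ by the
fundamental discriminants $d$ with $|d|\le H$ and $(d,N_0)=1$;

\emph{(c)} all newforms of weight $k$ and prime level $H$.

\noindent Then for every $\e>0$, inequality \eqref{main} holds for almost all
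$f$, with $N$ the level of~$f$.
\end{thm}

We prove a more general statement, which also locates the zeros. Write
$f(z)=\sum\la(n)n^{(k-1)/2}e^{2\pi inz}$. The function $\la$ is real and
multiplicative, and by Deligne's theorem its Euler factors have the form
\be\label{euler}
L_p(x):=\sum_{j\ge0}\la(p^j)x^j=\frac1{(1-\alpha_px)(1-\beta_px)}\;,
\qquad |\alpha_p|,\,|\beta_p|\le1\;.
\ee
In particular $|\la(n)|\le\tau(n)$, the number of divisors of $n$. We ask that
the family have a random model, whose expectation we denote by $\E$.

\begin{hypo}\label{ass}
There are constants $a,c>0$ and a random real multiplicative function $\la$,
with independent Euler factors of the form \eqref{euler}, such that
\be\label{A}\tag{A}
\E_H\,\la(n_1)\cdots\la(n_j)=\E\,\la(n_1)\cdots\la(n_j)+O(H^{-a})
\ee
uniformly for all $j$ and all $n_1\cdots n_j\le H^a$. Moreover, setting
$v_p=\E\,\la(p)^2$, we have
\be\label{B}\tag{B}
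\begin{gathered}
\E\,\la(p)=O(1/p),\qquad \E\,\la(p^2)=v_p-1+O(1/p),\\
\sum_{p\le x}v_p=\li(x)+O\big(xe^{-c\sqrt{\log x}}\big).
\end{gathered}
\ee
\end{hypo}

We parametrize the imaginary axis by $y=e^{-u}/2\pi$, and we set
\be\label{g}
g(u):=e^{-ku/2}f\Big(\frac{ie^{-u}}{2\pi}\Big)
=\sum_{n\ge1}\frac{\la(n)}{\sqrt n}\,\phi(u-\log n),
\qquad \phi(v):=\exp\Big(-\frac{kv}2-e^{-v}\Big).
\ee

\setcounter{thm}{0}
\begin{thm}[Second version]
Let the family satisfy Assumption~\ref{ass}, and let $U=U(H)\to\infty$ with
$U\le\log H/(\log\log H)^5$. Then for every $\e>0$ and almost all $f$, the
function $g$ changes sign at least $U^{1-\e}$ times on $[0,U]$.
\end{thm}

\noindent Both versions are proved in Section~\ref{sec4}. The next theorem,
proved in Section~\ref{sec5}, shows that the exponent in the second version
cannot be increased.

\begin{thm}\label{T2}
Under Assumption~\ref{ass}, there is a constant $C$ such that
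\[
\lim_{U\to\infty}\ \limsup_{H\to\infty}\
\PP_H\big(\text{$g$ has more than $CU\log U$ zeros in $[0,U]$}\big)=0\;.
\]
\end{thm}

\section{Mean values over a family of newforms}\label{sec2}

In Sections~\ref{sec2} and~\ref{sec3}, the family and $U$ are as in the second
version of Theorem~\ref{T1}. We fix $0<\eta<1/10$, and we put
\[
V=U^{1-\eta},\quad L=\log V,\quad X=e^{2U},\quad J=\lfloor L^2\rfloor,\quad
\ss=1/V,\quad s=\ss+it,\quad \theta=4/3.
\]
Implied constants may depend on the family and on $\eta$. A quantity is
\emph{negligible} if it is $O(U^{-M})$ for every $M$.

We call a linear combination $\Phi$ of monomials $\la(n_1)\cdots\la(n_j)$
\emph{short} if all the products $n_1\cdots n_j$, and the sum of the absolute
values of the coefficients, are at most $X^{O(L^4)}$. Our bound on $U$ gives
$X^{O(L^4)}=H^{o(1)}$, so \eqref{A} implies
\be\label{short} \E_H\Phi=\E\,\Phi+O(H^{-a/2})\quad\text{for short $\Phi$,} \ee
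and the error is negligible. We will apply this to the Dirichlet polynomial
\[ D(s)=\sum_{n\le X}\la(n)n^{-1/2-s}\;. \]

\subsection{Sums over primes}
By \eqref{B} and partial summation, there is $c'>0$ such that for
$2\le z<z'\le\infty$ and $h\in\R$ we have
\be\label{pnt}
\sum_{z<p\le z'}\frac{v_p}{p^{1+2\ss+ih}}
=\int_{\log z}^{\log z'}e^{-(2\ss+ih)w}\,\frac{dw}w
+O\big((1+|h|)e^{-c'\sqrt{\log z}}\big).
\ee
The same holds with $v_p$ replaced by $1$. Since $e^{-2\ss w}/w$ is
decreasing, the integral is $O(1/(|h|\log z))$ for $h\ne0$. In particular
\be\label{pnt2}
\sum_p\frac{v_p}{p^{1+2\ss}}=L+O(1),\qquad
\sum_p\frac{v_p-1}{p^{1+2s}}=O\big(\log\log(|t|+10)\big).
\ee
For the second estimate, take $\log z$ to be a large multiple of
$\log^2(|t|+10)$, and bound the terms with $p\le z$ trivially.

\begin{lemma}\label{L1}
Let $Y=\sum_{p\le X}b_p\la(p)$, with $b_p$ real and $\sum b_p^2\le b^2$, where
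$1\le b\le U$. There are constants $C_0$, $C_1$, depending only on the family,
such that for integers $1\le m\le L^4$ we have
\[
\E\,Y^{2m}\le(C_0mb^2)^m,\qquad \E_HY^{2m}\le(C_0mb^2)^m+O(H^{-a/2}),
\]
and such that $\PP_H\big(|Y|>C_1b\sqrt L\,\big)=O(V^{-2})$.
\end{lemma}
\begin{proof}
By \eqref{B} and Cauchy's inequality, $\E\,Y=O(b)$. In the model the $\la(p)$
are independent and bounded by $2$, so the first bound follows from Hoeffding's
inequality. The second follows from \eqref{short}, and the third from Markov's
inequality with $m=\lceil L\rceil$.
\end{proof}

\subsection{Second moments}
The function $r(m,n)=|\E\,\la(m)\la(n)|$ factors over the primes, and it
satisfies $r(p,1)=O(1/p)$ and $r(p^i,p^j)\le(i+1)(j+1)$. As $\theta<\sqrt2$,
we obtain for $0<\delta\le1$
\be\label{rankin}
\sum_{m,n\ge1}\frac{r(m,n)\,\theta^{\Omega(mn)}}{(mn)^{1/2+\delta}}
=\prod_p\Big(1+O(p^{-1-2\delta})+O(p^{-3/2})\Big)\ll\delta^{-C_2}
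\ee
for some constant $C_2$, where $\Omega$ counts prime factors with multiplicity.

\begin{lemma}\label{L2}
The following hold uniformly for $t\in\R$.

\emph{(a)} Let $|c_n|\le1$, with $c_n=0$ unless $n>X$ or $\Omega(n)>J$. Then
the mean of $\big|\sum_{n\le X^J}c_n\la(n)n^{-1/2-s}\big|^2$ over $\F_H$ is
negligible.

\emph{(b)} We have $\E_H|D(s)|^2\ll V(1+|t|)$.
\end{lemma}
\begin{proof}
By \eqref{short} we may replace $\E_H$ by $\E$. In (a) we have
\[
|c_n|\,n^{-\ss}\le\max\big(X^{-\ss/2},\theta^{-J}\big)\cdot
\theta^{\Omega(n)}n^{-\ss/2}.
\]
Both $X^{-\ss/2}=\exp(-U^\eta)$ and $\theta^{-J}$ are negligible, so (a) follows
from \eqref{rankin} with $\delta=\ss/2$.

In the model, the series $F(s)=\sum_n\la(n)n^{-1/2-s}$ converges in mean square
by \eqref{rankin}, and the same argument shows that $\E|F(s)-D(s)|^2$ is
negligible. By independence and \eqref{B},
\[
\E|F(s)|^2=\prod_p\E\big|L_p(p^{-1/2-s})\big|^2
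=\prod_p\Big(1+\frac{v_p}{p^{1+2\ss}}+2\re\frac{v_p-1}{p^{1+2s}}
+O(p^{-3/2})\Big),
\]
and (b) follows from \eqref{pnt2} and the inequality $1+x\le e^x$.
\end{proof}

\section{Large values of a short Dirichlet polynomial}\label{sec3}

Let $\T=\{1+m/V:\ m\in\Z,\ 0\le m<V\}\subset[1,2]$. By Lemma~\ref{L2}, the root
mean square of $D(s)$ at each point of $\T$ is $O(\sqrt V)$. In this section we
show that its maximum over $\T$ is almost always much larger.

\begin{prop}\label{P1}
For almost all $f$, there is $t\in\T$ such that $|D(\ss+it)|\ge V^{1-\eta}$.
\end{prop}

\subsection{The sum over primes}
We first treat $Q(t)=\sum_{p\le X}\la(p)p^{-1/2-s}$.

\begin{prop}\label{P2}
For almost all $f$, there is $t\in\T$ such that $\re Q(t)\ge(1-\eta/2)L$.
\end{prop}

Fix an integer $R$ so large that $2/R+2C_1/\sqrt R<\eta/2$. Let $z_0=1$,
$z_j=\exp(V^{j/R})$ for $0<j<R$, and $z_R=X$. Then $\re Q=Y_1+\dots+Y_R$, where
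\[ Y_j(t)=\sum_{z_{j-1}<p\le z_j}\frac{\la(p)\cos(t\log p)}{p^{1/2+\ss}}\;. \]
For $j\ge2$ and $t,t'\in\T$ we set
\[
S_j(t,t')=\sum_{z_{j-1}<p\le z_j}
\frac{v_p\cos(t\log p)\cos(t'\log p)}{p^{1+2\ss}}\;.
\]
Applying \eqref{pnt} with $h=t\pm t'$ gives
\be\label{cov}
S_j(t,t)=\frac L{2R}+O(1),\qquad
S_j(t,t')\ll\frac1{|t-t'|\,V^{(j-1)/R}}\quad(t\ne t').
\ee

We look for a point where $Y_2,\dots,Y_R$ are all close to $\ell=(1-1/R)L/R$,
using the weight
\[ w(t)=\prod_{j=2}^R\exp\big(-(Y_j(t)-\ell)^2/2\big). \]
We write $\E^*$ for the expectation when the $Y_j$, $j\ge2$, are replaced by
independent centered Gaussian processes with covariances $S_j$.

\begin{lemma}\label{L3}
Uniformly for $t,t'\in\T$, the differences $\E_Hw(t)-\E^*w(t)$ and
$\E_Hw(t)w(t')-\E^*w(t)w(t')$ are negligible.
\end{lemma}
\begin{proof}
We expand each factor by the formula
$e^{-x^2/2}=(2\pi)^{-1/2}\int e^{i\xi x-\xi^2/2}d\xi$, in which the range
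$|\xi|>L$ is negligible. It is therefore enough to consider
$Y=\sum_{z_1<p\le X}b_p\la(p)$ with $b_p$ real and $|b_p|\le2L/\sqrt p$, and to
show that $\E_He^{iY}-\exp(-\sum v_pb_p^2/2)$ is negligible.

Let $m=\lfloor L^4\rfloor$. The Taylor polynomial of $e^{iY}$ of degree $2m-1$
is short, and the remainder is at most $Y^{2m}/(2m)!$ in absolute value. Since
$\sum b_p^2\ll L^3$, Lemma~\ref{L1} shows that the mean of this bound is at
most $O(1/L)^m+O(H^{-a/2})$, both in the family and in the model. Hence
$\E_He^{iY}-\E\,e^{iY}$ is negligible.

By \eqref{B} we have
$\E\,e^{ib_p\la(p)}=\exp(-v_pb_p^2/2)+O(L^3p^{-3/2})$. These quantities are
bounded by $1$, so on multiplying over $p>z_1$ we make an error
$O(L^3z_1^{-1/2})$, which is negligible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P2}]
For a centered Gaussian vector $\mathbf y$ with covariance matrix $S$, and for
$\mathbf e=(1,\dots,1)$, we have
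\be\label{gauss}
\E^*\exp\big(-|\mathbf y-\ell\mathbf e|^2/2\big)
=\det(I+S)^{-1/2}
\exp\big(-\ell^2\langle\mathbf e,(I+S)^{-1}\mathbf e\rangle/2\big).
\ee
Let $\kappa=(1-1/R)^2<1$. By \eqref{cov} and \eqref{gauss}, the $j$th factor of
$w(t)$ has Gaussian mean of order $L^{-1/2}V^{-\kappa/R}$. Therefore the means
$\E^*w(t)$ are all of the same order, and $M=\sum_{t\in\T}\E^*w(t)$ tends to
infinity.

Let $\rho_j$ be the Gaussian mean of the product of the $j$th factors of $w(t)$
and $w(t')$, divided by the product of their means. Each factor is at most $1$,
so we always have $\rho_j\ll L^{1/2}V^{\kappa/R}$. Now suppose that
$\gamma=S_j(t,t')$ is $O(1)$, and write $d=1+S_j(t,t)$ and $d'=1+S_j(t',t')$,
which have order $L$. Then $\det(I+S)=dd'-\gamma^2$ and
\[
\langle\mathbf e,(I+S)^{-1}\mathbf e\rangle=\frac{d+d'-2\gamma}{dd'-\gamma^2}
=\frac1d+\frac1{d'}+O\Big(\frac{|\gamma|}{L^2}\Big),
\]
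so \eqref{gauss} gives $\rho_j=\exp(O(|\gamma|))$.

Using \eqref{cov}, we estimate $\rho=\rho_2\cdots\rho_R$ according to the size
of $h=|t-t'|$.
\begin{itemize}
\item If $h\ge V^{-1/(2R)}$, then $\rho=1+o(1)$.
\item If $V^{-1/R}\le h<V^{-1/(2R)}$, then $\rho\ll1$, and the proportion of
such pairs is $o(1)$.
\item Let $2\le i\le R$ and $V^{-i/R}\le h<V^{-(i-1)/R}$, where we include
$h=0$ if $i=R$. Then $\rho_j\ll1$ for $j>i$, so
$\rho\ll L^{R}V^{\kappa(i-1)/R}$. The proportion of such pairs is
$O(V^{-(i-1)/R})$.
\end{itemize}
Since $\kappa<1$, the last two cases contribute $o(M^2)$ to the second moment
of $W=\sum_{t\in\T}w(t)$. By Lemma~\ref{L3} we obtain $\E_HW=(1+o(1))M$ and
$\E_HW^2\le(1+o(1))M^2$, and Chebyshev's inequality shows that $W\ge1$ for
almost all~$f$.

For such $f$, some $t\in\T$ has $w(t)\ge1/(V+1)$. At this point
$Y_j(t)=\ell+O(\sqrt L)$ for all $j\ge2$, and hence
\[ Y_2(t)+\dots+Y_R(t)\ge(1-2/R)L-O(\sqrt L). \]
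Finally $\sum_{p\le z_1}1/p\le4L/R$ for large $H$. Applying Lemma~\ref{L1} at
each point of $\T$, we find that $\max_{\T}|Y_1|\le2C_1L/\sqrt R$ for almost all
$f$. The proposition follows from the choice of $R$.
\end{proof}

\subsection{The Euler product}
We pass from $Q$ to $D$ through the finite product
\[ P(z,s)=\prod_{p\le X}L_p(zp^{-1/2-s}), \]
which is holomorphic for $|z|<\sqrt2$. Its coefficient of $z^j$ is the sum of
$\la(n)n^{-1/2-s}$ over the integers $n$ with $\Omega(n)=j$ and no prime factor
greater than $X$.

\begin{proof}[Proof of Proposition~\ref{P1}]
Taking logarithms in \eqref{euler} gives
\[
\log|P(1,s)|=\re Q(t)+\re Q_2(t)+O(1),\qquad
Q_2(t)=\sum_{p\le X}\frac{\la(p^2)-\la(p)^2/2}{p^{1+2s}}\;.
\]
By \eqref{B} and \eqref{pnt}, we have $\E\,Q_2(t)=O(1)$ for $t\in[1,2]$. In the
model, the function $Q_2-\E\,Q_2$ and its derivative in $t$ have mean squares
$O(\sum p^{-2}\log^2p)=O(1)$, and by \eqref{short} the same is true in the
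family. Since $\max_{[1,2]}|q|\le\int_1^2(|q|+|q'|)$ for any smooth $q$, we get
$\E_H\max_{[1,2]}|Q_2|=O(1)$. Together with Proposition~\ref{P2}, this shows
that for almost all $f$
\be\label{Plarge} \max_{t\in\T}|P(1,\ss+it)|\ge V^{1-3\eta/4}. \ee

Let $D_0(s)$ be the sum of the coefficients of $1,z,\dots,z^J$ in $P(z,s)$.
Lemma~\ref{L1}, applied to $\re Q$ and $\im Q$, gives $\max_\T|Q|=O(L)$ for
almost all $f$. For these $f$, for $t\in\T$ and for $|z|=\theta$ we have
\[ \log|P(z,s)|\le\theta|Q(t)|+O\Big(\sum_{p\le X}\frac1p\Big)=O(L). \]
Cauchy's estimates then give $P(1,s)-D_0(s)\ll\theta^{-J}e^{O(L)}=o(1)$.

The difference $D-D_0$ is a sum of the kind considered in Lemma~\ref{L2}(a).
Hence $\max_{\T}|D-D_0|\le1$ for almost all $f$, and the claim follows from
\eqref{Plarge}.
\end{proof}

\section{Proof of Theorem~\ref{T1}}\label{sec4}

We begin with the second version. For a function $G$ on $\R$ and $K>0$, we
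denote by $A_KG(u)$ the average of $G$ over $[u-K,u+K]$.

\begin{lemma}\label{L4}
Let $G\in L^1(\R)\cap L^2(\R)$ be real. Suppose that $Z$ points cut $\R$ into
intervals on each of which $G\ge0$ or $G\le0$. Then
\[ \|G\|_1\le\|A_KG\|_1+(2KZ)^{1/2}\|G\|_2\;. \]
\end{lemma}
\begin{proof}
We have $\|G\|_1=\int A_K|G|$, and $A_K|G|=|A_KG|$ outside a set of measure at
most $2KZ$. On this set we use Cauchy's inequality, and the fact that $A_K$ does
not increase $L^2$-norms.
\end{proof}

We keep the notation of Section~\ref{sec2}. Let $G(u)=e^{-\ss u}g(u)$ on
$[0,U]$ and $G=0$ elsewhere, and let $Z$ be the number of sign changes of $g$
in $(0,U)$. We compare $G$ with
\[ G_0(u)=e^{-\ss u}\sum_{n\le X}\frac{\la(n)}{\sqrt n}\,\phi(u-\log n), \]
whose Fourier transform is
\be\label{four} \int_\R G_0(u)e^{-itu}du=\G(k/2+s)\,D(s). \ee
We claim that
\be\label{approx} \E_H\|G-G_0\|_q=O(1)\quad\text{for $q=1,2$}. \ee
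Since $\phi(v)\ll e^{4v}$, we have $G_0(u)\ll e^{u}$ for $u<0$, and
$G(u)-G_0(u)\ll e^{4U}X^{-3}=e^{-2U}$ on $[0,U]$. For $u>U$ we use instead
$\phi(v)\ll e^{\ss v/2}$, which holds on all of $\R$. By \eqref{short} and
\eqref{rankin} it gives $\E_HG_0(u)^2\ll V^{C_2}e^{-\ss u}$. As
$\ss U=U^\eta$, this range is negligible, and \eqref{approx} follows.

The operator $A_K$ multiplies Fourier transforms by $\sin(Kt)/Kt$, and the
gamma factor in \eqref{four} decays exponentially. So Plancherel's formula,
Lemma~\ref{L2}(b) and \eqref{approx} give, for $1\le K\le V$,
\[ \E_H\|G\|_2\ll V^{1/2},\qquad \E_H\|A_KG\|_2\ll(V/K)^{1/2}. \]
We take $K=12U^{4\eta}$. Since $V=o(U)$, almost all $f$ satisfy
$\|G\|_2\le U^{1/2}$ and $\|A_KG\|_2\le(U/K)^{1/2}$. The support of $A_KG$ has
length at most $3U$, so for these $f$
\[ \|A_KG\|_1\le U(3/K)^{1/2}=\tfrac12U^{1-2\eta}. \]

On the other hand, \eqref{four} and Proposition~\ref{P1} show that
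$\|G_0\|_1\gg V^{1-\eta}=U^{1-2\eta+\eta^2}$ for almost all $f$. By
\eqref{approx}, almost all $f$ therefore satisfy $\|G\|_1\ge U^{1-2\eta}$.
Lemma~\ref{L4} now gives $(2KZU)^{1/2}\ge\frac12U^{1-2\eta}$, that is
\[ Z\ge U^{1-8\eta}/96. \]
Choosing $\eta<\e/8$ proves the second version.

In the three families of the first version we have $\log N\ll\log H$. Taking
$U=\log H/(\log\log H)^5$, the first version is a consequence of the second and
of the next lemma. \qed

\begin{lemma}\label{L5}
The families \emph{(a)}, \emph{(b)} and \emph{(c)} satisfy
Assumption~\ref{ass}.
\end{lemma}
\begin{proof}
Write $n=n_1\cdots n_j$, so that the monomial in \eqref{A} is bounded by
$\prod\tau(n_i)\le n$.

(a) The Euler factor at $p$ depends only on $(A,B)$ modulo $p^7$. Indeed, the
equation is minimal at $p\ge5$. At $p=2,3$, a minimal equation is reached by an
integral change of variables whose scaling factor divides $p$, and changing
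$(A,B)$ by multiples of $p^7$ affects neither the integrality of the new
equation nor its reduction modulo $p$.

In the model we choose $(A,B)$ uniformly in
$\Z_p^2\smallsetminus(p^4\Z_p\times p^6\Z_p)$, independently for each $p$. By
M\"obius inversion, the number of curves in a residue class modulo $n^7$ differs
from the expected number by $O(H^{1/2})$, while the total number has order
$H^{5/6}$. The error in \eqref{A} is thus $O(n^{15}H^{-1/3})$, and we may take
$a=1/50$.

For $p\ge5$ we have
$\sqrt p\,\la(p)=-\sum_{x\bmod p}\big(\frac{x^3+Ax+B}p\big)$. When $(A,B)$ is
uniform modulo $p$, the values of the cubic at distinct $x$ are uniform and
pairwise independent. Hence $\E\,\la(p)=O(1/p)$ and $v_p=1+O(1/p)$. Moreover
$\la(p^2)=\la(p)^2-1$ unless $p$ divides $4A^3+27B^2$, which has probability
$O(1/p)$. With the prime number theorem, this gives \eqref{B}.

(b) Here $\la=\la_0\chi_d$, where $\la_0$ belongs to $f_0$. The number of
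fundamental discriminants $|d|\le H$ in a residue class modulo $16N_0n$ is
given by a product of local densities, up to an error $O(H^{1/2})$. So
\eqref{A} holds with $a=1/6$, for a model in which the values $\chi_d(p)$ are
independent. For $p\nmid2N_0$ the value $0$ has probability $1/(p+1)$, and the
values $\pm1$ are equally likely. Thus $v_p=\la_0(p)^2+O(1/p)$, and \eqref{B}
follows from the prime number theorem for the Rankin--Selberg $L$-function of
$f_0\times f_0$, namely
$\sum_{p\le x}\la_0(p)^2=\li(x)+O(xe^{-c\sqrt{\log x}})$ \cite[Ch.~5]{IK}.

(c) Let $m<H/4$. In the Eichler--Selberg trace formula for $T_m$ on
$S_k(\G_0(H))$, for instance in the form \cite[Thm.~3]{P}, all terms other than
the scalar one are bounded independently of $H$. Estimating them trivially
gives
\[
\frac{\operatorname{Tr}T_m}{m^{(k-1)/2}}
=\frac{(k-1)(H+1)}{12}\,\frac{\delta(m)}{\sqrt m}+O(m^2),
\]
where $\delta$ is the indicator function of the squares. The oldforms
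contribute $O(\tau(m))$, so $\E_H\la(m)=\delta(m)m^{-1/2}+O(m^2/H)$.

In the model we take $\alpha_p\beta_p=1$, and we distribute $\la(p)$ according
to the $p$-adic Plancherel measure on $[-2,2]$. Then
$\E\,\la(m)=\delta(m)m^{-1/2}$ \cite[\S2]{Se}, so $v_p=1+1/p$ and \eqref{B}
holds. By the Hecke relations, the monomial in \eqref{A} is a sum of at most $n$
terms $\la(m)$ with $m|n$. Hence \eqref{A} holds with $a=1/4$.
\end{proof}

\section{Proof of Theorem~\ref{T2}}\label{sec5}

The series \eqref{g} defines a nonzero holomorphic function on the strip
$|\im u|<\pi/2$. It depends continuously on $\la$, in the compact space of real
sequences with $\la(1)=1$ and $|\la(n)|\le\tau(n)$. By Hurwitz's theorem, the
set of $\la$ for which $g$ has at least a given number of zeros in $[0,U]$,
counted with multiplicity, is closed. By \eqref{A}, the law of $\la$ over $\F_H$
converges weakly to that of the model. It is therefore enough to prove that in
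the model, almost surely, $g$ has $O(\log u)$ zeros in the disc $|z-u|\le1/2$
for all large integers $u$, with a nonrandom implied constant. By Jensen's
formula and the Borel--Cantelli lemma, this follows from
\be\label{two}
\PP\Big(\max_{|z-u|\le1}|g(z)|>u^{C_2/2+1}\Big)\ll u^{-2},\qquad
\PP\big(|g(u)|\le u^{-3}\big)\ll u^{-2}.
\ee

For $|z-u|\le3/2$ we have $\phi(z-\log n)\ll\min(1,e^u/n)\ll n^{-1/u}$, so
\eqref{rankin} gives $\E|g(z)|^2\ll u^{C_2}$. Since $|g|^2$ is subharmonic, the
first bound in \eqref{two} follows from Markov's inequality.

For the second, let $x=e^u$, and let $\mathcal P$ be the set of primes in
$(Mx,2Mx]$, where $M$ is a large constant depending on $k$. We condition on the
Euler factors outside $\mathcal P$. The terms $n>x^2$ in \eqref{g} contribute
$O(1/x)$, and they include all multiples of a product of two primes of
$\mathcal P$, equal or not. Hence
\[
g(u)=b_0+\sum_{p\in\mathcal P}b_p\la(p)+O(1/x),\qquad
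b_p=\frac1{\sqrt p}\sum_m\frac{\la(m)}{\sqrt m}\,\phi(u-\log pm),
\]
where $m$ runs over the integers with no prime factor in $\mathcal P$, and the
numbers $b_0$, $b_p$ are fixed by the conditioning. In $b_p$, the ratio of the
$m$th term to the first is at most $\tau(m)m^{(k-1)/2}e^{-(m-1)M}$ in absolute
value. For large $M$ it follows that $b_p$ has order $x^{-1/2}$.

By \eqref{B}, the variance of $\sum b_p\la(p)$ has order $1/u$, and its
summands are independent and $O(x^{-1/2})$. The Berry--Esseen theorem shows that
this sum lies in a given interval of length $O(u^{-3})$ with probability
$O(u^{-5/2}+(u/x)^{1/2})$. This proves the second bound in \eqref{two}, and the
theorem. \qed

\end{document}
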